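\documentclass[11pt]{article}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\cT}{\mathcal{T}}

\title{Exact sampling on the rotation group below the parameter count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct positive quadrature rules on $SO(3)$ and on $\Sp^3$ which are exact for all polynomials up to a given degree and have fewer free parameters than there are conditions to satisfy. If $D$ is the dimension of the polynomial space, counting parameters suggests that $D/4$ nodes are needed, and for a generic smooth weight function this is a true lower bound. For the invariant measure, we show that $(1/2-\sqrt6/9+o(1))D\approx0.2278\,D$ nodes suffice as the degree tends to infinity. Hence the analogue of McLaren's efficiency conjecture fails on both spaces. The proof confines the nodes to Hopf circles over a small rule on $\Sp^2$ and solves the remaining equations by a Borsuk--Ulam argument. As applications, we obtain tight frames of directional polynomial wavelets on $\Sp^2$ which, at full directional resolution, need asymptotically $39\%$ fewer samples than with the Gauss product rule, and we show that all high powers of $x_1^2+\dots+x_4^2$ have subgeneric Waring rank.
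\end{abstract}

\paragraph{Keywords.} Quadrature on the rotation group, McLaren efficiency, Borsuk--Ulam theorem, directional wavelets

\paragraph{Mathematics Subject Classification.} 65D32, 41A55, 42C15, 55M20

\section{Introduction}
Tight frames of polynomial wavelets on spheres are obtained by sampling a continuous wavelet transform at the nodes of an exact quadrature rule with positive weights. For directional wavelets the transform is a function on the rotation group, and the size of the rule becomes the main cost of the construction. Schoppert \cite{Sch} keeps this cost low by bounding the directionality, while the curvelet systems in \cite{HKS,Sch2} remove the bound and need more samples. This raises the question of how few nodes an exact rule can have. The order of growth in the degree is known, on spheres even for equal weights \cite{BRV}, so what is at issue is the leading constant.

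The standard prediction comes from counting parameters. A node on an $n$-dimensional manifold has $n$ coordinates and one weight. Exactness on a space of dimension $D$ should therefore take about $D/(n+1)$ nodes, and a rule with $N$ nodes is said to have efficiency $D/((n+1)N)$. McLaren \cite{McL} introduced this quantity on $\Sp^2$ and conjectured that the efficiency of the best rules tends to $1$. Computations support this up to high degrees \cite{LL}, and the same benchmark is used on $SO(3)$, see e.g.\ \cite{GP}. Efficiencies above $1$ occur for highly symmetric rules of low degree and, in arbitrarily high degree, for lattice rules on flat tori \cite{CS}. On a fixed sphere of dimension at least two, and on $SO(3)$, all published infinite families that we know of stay below $1$. The Gauss product rules on $\Sp^2$ and $SO(3)$ have asymptotic efficiency $2/3$. Recently, Cheng and Yu \cite{CY} obtained rules of degree $t$ on $\Sp^2$ with $(13/32+o(1))t^2$ nodes. The usual lifting along the Hopf fibration \cite{Kup} turns these into rules on $SO(3)$ of efficiency $32/39$.

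In this paper, we show that the parameter count gives the wrong asymptotics on $SO(3)$ and on $\Sp^3$. Our main result, Theorem~\ref{thm:main}, provides positive rules on both spaces with at most
\[
\Big(\frac12-\frac{\sqrt6}{9}+o(1)\Big)D
\]
nodes. Their efficiency exceeds $1.097$ in every sufficiently large degree. These rules solve a system in which the equations outnumber the unknowns by a fixed proportion, and for a generic smooth weight function no such rules exist. The saving comes from symmetry. When the nodes are confined to a small family of Hopf circles, more than half of the equations become redundant. Theorem~\ref{thm:lift} solves the others at the rate of two real equations per node, and it applies to any circle action. To get below $D/4$ in this way, the circles must lie over a rule on $\Sp^2$ with fewer than $(1-2^{-2/3})t^2\approx0.37\,t^2$ nodes. Since the bound in \cite{CY} is not enough for this, we also construct base rules with $(1/3+o(1))t^2$ nodes.

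Several classical ideas enter the proofs. The lifting in \cite{Kup} integrates exactly on each fibre, whereas we let the errors on different fibres cancel. The topological step combines Milnor's join construction \cite{Mil} with a theorem of Dold \cite{Dold}; for other links between Borsuk--Ulam theorems and measures with few atoms, see \cite{ABF}. For the base rules we use repeated restriction to curves and division, as in the Horace method of interpolation theory \cite{AH}. Their starting point is the triangular lattice, whose role in approximate sampling is studied in \cite{Hua}. Our results are existence theorems. We do not claim that the constant is optimal, and we do not settle the corresponding question in higher dimensions.

Section~\ref{sec:pre} fixes notation and contains a perturbation lemma. The lifting theorem is proved in Section~\ref{sec:lift}. The base rules are built on a flat torus in Section~\ref{sec:torus} and moved to $\Sp^2$ in Section~\ref{sec:transfer}. Section~\ref{sec:main} contains the main theorem and its consequences.

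\section{Preliminaries}\label{sec:pre}
By a \emph{rule} we mean a measure $\mu=\sum_iw_i\delta_{x_i}$ with finitely many nodes $x_i$ and weights $w_i>0$. It is \emph{exact} on a function space $V$ if it agrees on $V$ with the reference measure. Unless stated otherwise, this is the invariant probability measure.

We write $\Pi_t(\Sp^{d-1})$ for the spherical polynomials of degree at most $t$. Let $Y_k^n$, $|k|\le n$, be the usual orthonormal spherical harmonics on $\Sp^2$, and let $T(g)f(\eta)=f(g^{-1}\eta)$. The space $\Pi_t(SO(3))$ is spanned by the Wigner functions $g\mapsto\langle T(g)Y_k^n,Y_m^n\rangle$ with $n\le t$. Its dimension is
\[
D_t=\sum_{n=0}^t(2n+1)^2=\binom{2t+3}{3}=\Big(\frac43+o(1)\Big)t^3 .
\]
If $X$ is a sphere or $SO(3)$, then $N_t(X)$ denotes the least number of nodes of a rule which is exact on $\Pi_t(X)$. It makes no difference here whether real or complex polynomials are used. The double covering $\Sp^3\to SO(3)$ identifies $\Pi_t(SO(3))$ with the even functions in $\Pi_{2t+1}(\Sp^3)$. Replacing each node by its two preimages therefore gives
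\begin{equation}\label{eq:cover}
N_{2t}(\Sp^3)\le N_{2t+1}(\Sp^3)\le2N_t(SO(3)).
\end{equation}

Let $\U$ be the group of complex numbers of modulus one. It acts on $SO(3)$ by right multiplication with the rotations about the north pole $e^3$, and its orbits are the fibres of $g\mapsto ge^3$. We say that $f$ has \emph{type} $k\in\mathbb Z$ if $f(\zeta\cdot g)=\zeta^kf(g)$ for all $\zeta\in\U$. Sorting the Wigner functions by type, we get
\begin{equation}\label{eq:types}
\Pi_t(SO(3))=\bigoplus_{|k|\le t}V_k,\qquad \dim V_k=\sum_{n=|k|}^t(2n+1)=(t+1)^2-k^2 .
\end{equation}
The space $V_0$ consists of the functions $g\mapsto f(ge^3)$ with $f\in\Pi_t(\Sp^2)$.

We will use the following two classical results.
\begin{itemize}
\item \emph{Dold's theorem} \cite{Dold}. If a nontrivial finite group acts freely on $\Sp^m$ and on $\Sp^n$, and if there is a continuous equivariant map $\Sp^m\to\Sp^n$, then $m\le n$.
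\item \emph{Steinitz's theorem} (see \cite{DGK}). An interior point of the convex hull of a set $E\subset\mathbb R^n$, $n\geq1$, is interior to the convex hull of at most $2n$ points of $E$.
\end{itemize}

Now let $V$ be a finite-dimensional space of real smooth functions on a manifold without boundary. For a finite set $X$ we put
\[
V[X]=\{f\in V: f(x)=0\text{ and }\nabla f(x)=0\text{ for all }x\in X\}.
\]
A rule with node set $X$ is called \emph{regular} for $V$ if $V[X]=\{0\}$. Consider the moment map, which sends nodes and positive weights to the functional $\sum_iw_i\delta_{x_i}\in V^*$. The range of its derivative is the annihilator $V[X]^\perp$, so regularity means that this derivative is onto. The next lemma allows us to assemble a regular rule from layers of decreasing mass.

\begin{lemma}\label{lem:layers}
Let $\mu_0,\dots,\mu_p$ be rules with node sets $X_0,\dots,X_p$, and let $W_i=V[X_0\cup\dots\cup X_i]$. Assume that $\mu_i$ annihilates $W_{i-1}$ for $1\le i\le p$ and that $W_p=\{0\}$. Then there is a rule with at most $\sum_i|X_i|$ nodes which is regular for $V$ and agrees with $\mu_0$ on $V$.
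\end{lemma}
\begin{proof}
We use induction on $p$, the case $p=0$ being trivial. The induction hypothesis for $W_0$ and $\mu_1,\dots,\mu_p$ gives a rule $\nu$ with at most $\sum_{i\ge1}|X_i|$ nodes which annihilates $W_0$ and is regular for $W_0$. Let $F(a)$ and $G(b)$ be the moment maps into $V^*$, written in local coordinates near the parameters $a_0$ of $\mu_0$ and $b_0$ of $\nu$. Since $G(b_0)\in W_0^\perp$, there is an $h_0$ with $F'(a_0)h_0=-G(b_0)$. The map
\[
\Phi(\varepsilon,h,b)=\frac{F(a_0+\varepsilon h)-F(a_0)}{\varepsilon}+G(b)
\]
extends smoothly to $\varepsilon=0$ and vanishes at $(0,h_0,b_0)$. At this point, its derivative with respect to $(h,b)$ has the range
\[
W_0^\perp+V[\supp\nu]^\perp=(W_0[\supp\nu])^\perp=V^*.
\]
By the implicit function theorem, for small $\varepsilon>0$ there is a zero $(h,b)$ of $\Phi(\varepsilon,\cdot,\cdot)$ close to $(h_0,b_0)$ at which this derivative is still onto. Then $F(a_0+\varepsilon h)+\varepsilon G(b)=F(a_0)$, and all weights on the left are positive. This rule is regular, because the ranges of $F'(a_0+\varepsilon h)$ and $G'(b)$ span $V^*$.
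\end{proof}

\section{Constructing rules on circle orbits}\label{sec:lift}
Fix $s\in\mathbb N$. For $r\in\mathbb N_0$, let $P_r$ be the set of all tuples $(\nu_1,\dots,\nu_s)$ of finitely supported probability measures on $\U$ which together have at most $s+r$ atoms. We give $P_r$ the weak topology and let $\U$ act on it by rotating all $s$ measures simultaneously. It is essential that the number of atoms of an individual $\nu_j$ is not prescribed.

\begin{lemma}\label{lem:join}
Let $\U$ act on $\Sp^{2r+1}\subset\mathbb C^{r+1}$ by scalar multiplication. Then there is a continuous equivariant map $F_r\colon\Sp^{2r+1}\to P_r$.
\end{lemma}
\begin{proof}
We first contract $P_r$ inside $P_{r+1}$. For $j=1,\dots,s$ in turn, move the $j$-th component along $(1-\tau)\nu_j+\tau\delta_1$, $0\le\tau\le1$. The moving component gains at most one atom, and each component already moved has exactly one. Hence there are never more than $s+r+1$ atoms. After reparametrization, we obtain a continuous map
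\[
G\colon P_r\times[0,\pi/2]\to P_{r+1},\qquad G(\nu,0)=\nu,\qquad G(\nu,\pi/2)=(\delta_1,\dots,\delta_1).
\]
Let $F_0(\zeta)=(\delta_\zeta,\dots,\delta_\zeta)$. Given $F_r$, we define
\[
F_{r+1}(z\cos\theta,\zeta\sin\theta)=\zeta\cdot G\big(F_r(\bar\zeta z),\theta\big),\qquad z\in\Sp^{2r+1},\ \zeta\in\U,\ \theta\in[0,\pi/2].
\]
At $\theta=0$ the right side equals $F_r(z)$, and at $\theta=\pi/2$ it equals $(\delta_\zeta,\dots,\delta_\zeta)$. Thus $F_{r+1}$ is well defined. It is continuous, since the parametrization of $\Sp^{2r+3}$ by $(z,\zeta,\theta)$ is a quotient map. Multiplying $z$ and $\zeta$ by the same element of $\U$ leaves $\bar\zeta z$ unchanged, so $F_{r+1}$ is equivariant.
\end{proof}

\begin{theorem}\label{thm:lift}
Let $\U$ act continuously on a compact metric space $X$, preserving a probability measure $\omega$. Let $V=\bigoplus_{|k|\le K}V_k$ be a finite-dimensional space of continuous complex functions, where $V_k$ consists of functions of type $k$ and $V_{-k}=\overline{V_k}$. If some rule with $s$ nodes is exact on $V_0$ with respect to $\omega$, then some rule with at most
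\begin{equation}\label{eq:lift}
s+\sum_{k=1}^K\min(s,\dim V_k)
\end{equation}
nodes is exact on $V$.
\end{theorem}
\begin{proof}
Let $\sum_{j=1}^sw_j\delta_{y_j}$ be exact on $V_0$. Each $\nu\in P_r$ defines a rule with at most $s+r$ nodes by
\[
Q_\nu(f)=\sum_{j=1}^sw_j\int_\U f(\zeta\cdot y_j)\,\mathrm d\nu_j(\zeta).
\]
All these rules are exact on $V_0$. For $f\in V_k$ with $k\ne0$ we have $\int f\,\mathrm d\omega=0$ and
\[
Q_\nu(f)=\sum_{j=1}^sw_jf(y_j)\int_\U\zeta^k\,\mathrm d\nu_j(\zeta).
\]
This expression depends on $f$ only through the vector $(f(y_j))_{j=1}^s$. For each $k\ge1$, choose at most $\min(s,\dim V_k)$ functions in $V_k$ whose vectors span all vectors arising from $V_k$. List the chosen functions as $f_1,\dots,f_r$, with types $k_1,\dots,k_r\in\{1,\dots,K\}$. Since negative types are obtained by conjugation, it suffices to find $\nu\in P_r$ with $Q_\nu(f_i)=0$ for all $i$. We may assume that $r\ge1$.

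With $F_r$ from Lemma~\ref{lem:join}, consider the continuous map
\[
\Phi\colon\Sp^{2r+1}\to\mathbb C^r,\qquad \Phi_i(z)=Q_{F_r(z)}(f_i).
\]
It satisfies $\Phi_i(\zeta z)=\zeta^{k_i}\Phi_i(z)$. Let $p>K$ be prime. The group of $p$-th roots of unity acts freely on $\Sp^{2r+1}$ by scalar multiplication, and freely on $\Sp^{2r-1}\subset\mathbb C^r$ by the matrices $\operatorname{diag}(\zeta^{k_1},\dots,\zeta^{k_r})$. If $\Phi$ had no zero, then $\Phi/|\Phi|$ would contradict Dold's theorem.
\end{proof}

By \eqref{eq:types}, the theorem gives
\begin{equation}\label{eq:hopf}
N_t(SO(3))\le\sum_{k=0}^t\min\big(N_t(\Sp^2),\,(t+1)^2-k^2\big)\qquad\text{for every }t.
\end{equation}
In the term $k=0$ we have used Tchakaloff's bound $N_t(\Sp^2)\le(t+1)^2$. In the next two sections we estimate $N_t(\Sp^2)$.

\section{Regular rules on a torus}\label{sec:torus}
Let $\Gamma\subset\mathbb R^2$ be the triangular lattice generated by the unit vectors
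\[
a_1=(0,1),\qquad a_2=(\sqrt3/2,-1/2),\qquad a_3=(-\sqrt3/2,-1/2),
\]
whose sum is zero. It has covolume $A=\sqrt3/2$ and is invariant under the reflection $v\mapsto\bar v$ in the horizontal axis. Let $\Gamma^*$ be the dual lattice and $\T=\mathbb R^2/2\pi\Gamma^*$. The characters of $\T$ are $e_k(x)=\mathrm e^{\mathrm i\langle k,x\rangle}$, $k\in\Gamma$. For a centrally symmetric set $\Omega$, we denote by $\cT(\Omega)$ the space of real trigonometric polynomials with frequencies in $\Gamma\cap\Omega$. If $\Omega$ is the open disc of radius $R$ about the origin, we write $\cT_R$.

Throughout this section $R=2M$ with $M\in\mathbb N$. We put $s_i(x)=\sin(M\langle a_i,x\rangle)$ and
\[
X_0=\{x\in\T:s_1(x)=s_2(x)=s_3(x)=0\}.
\]
Any two of these three equations imply the third. The set $X_0$ is the subgroup of order $4M^2$ with annihilator $2M\Gamma$, so equal weights on $X_0$ give a rule which is exact on $\cT_{2M}$. This rule is not regular. To describe its defect, we introduce the lenses
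\[
\Lambda(c)=\{k\in\mathbb R^2:|k+c|<2M,\ |k-c|<2M\}
\]
and the vectors
\[
b_0=M(a_2-a_3)=M(\sqrt3,0),\qquad c_0=M(a_1-a_3)=M(\sqrt3/2,3/2).
\]
Note that $\bar c_0=M(a_2-a_1)$.

\begin{lemma}\label{lem:defect}
Every $f\in\cT_{2M}[X_0]$ can be written as
\begin{equation}\label{eq:defect}
f=s_2s_3\,g_1+s_1s_3\,g_2+s_1s_2\,g_3,
\end{equation}
where $g_1\in\cT(\Lambda(b_0))$, $g_2\in\cT(\Lambda(c_0))$ and $g_3\in\cT(\Lambda(\bar c_0))$ depend linearly on $f$.
\end{lemma}
\begin{proof}
By Fourier analysis on $X_0$, we have $\sum_{k\in C}\hat f(k)=0$ and $\sum_{k\in C}k\hat f(k)=0$ for every coset $C$ of $2M\Gamma$ in $\Gamma$. So the coefficients on $C$ form an affine dependence among the points of $C$ in the disc $|k|<2M$.

The coset $C$ is a triangular lattice of side $2M$, and the origin lies in one of its closed triangles. The only points of $C$ at distance less than $2M$ from this triangle are its vertices and their reflections in the opposite sides. The three reflected points are $4M$ apart, so the open disc contains at most one of them. Hence the points of $C$ in the disc are among the four vertices $k\pm Ma_i\pm Ma_j$ of a rhombus, where $k\in\Gamma$ and $i\ne j$. A nonzero affine dependence must involve all four. In that case $k\in\Lambda(M(a_i-a_j))$, and the part of $f$ belonging to $C$ is a multiple of $e_ks_is_j$. We sum over $C$ and take real parts.
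\end{proof}

We need two facts about lenses. First,
\begin{equation}\label{eq:incl}
\Lambda(c_0+w)\subset\Lambda(c_0)\qquad\text{if }\angle(c_0,w)\le45^\circ.
\end{equation}
Indeed, $|c_0+w|\ge\sqrt3M$, so every $k\in\Lambda(c_0+w)$ satisfies $|k|<M$. Therefore $\langle c_0\pm k,w\rangle\ge0$ and $|c_0\pm k|\le|c_0+w\pm k|<2M$.

Second, let $v=mv'$ with $m\in\mathbb N$ and $v'\in\Gamma$ primitive. Choose a primitive $z\in\Gamma^*$ orthogonal to $v$, so that $|z|=|v'|/A$, and put
\[
H(c,v)=\sup_{k\in\Lambda(c)}|\langle k,z\rangle|.
\]
Suppose that $\sqrt3M\le|c|<2M$ and $\angle(c,v)\le60^\circ$. The lens has two tips $\pm q$, with $q\perp c$ and $|q|^2=4M^2-|c|^2$. The outer normals $q\pm c$ at $q$ make an angle of at least $60^\circ$ with $q$. Thus the supremum equals $|\langle q,z\rangle|$, which gives
\begin{equation}\label{eq:width}
mH(c,v)=\frac1A\sqrt{4M^2-|c|^2}\;\frac{\langle c,v\rangle}{|c|}.
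\end{equation}
The tips of $\Lambda(c_0)$ are $\pm Ma_2$. In particular, $H(c_0,v)=M|\langle a_2,z\rangle|$ if $\angle(c_0,v)\le60^\circ$.

\begin{lemma}\label{lem:divide}
Let $\sigma(x)=\sin(\langle v,x\rangle-\beta)$ with $\beta\in\mathbb R$ and $v,m,z$ as above. The zero set of $\sigma$ consists of $2m$ disjoint circles $\tau\mapsto x_0+\tau z$, $\tau\in\mathbb R/2\pi\mathbb Z$. On each of them, a function $h\in\cT(\Lambda(c))$ is a trigonometric polynomial in $\tau$ of degree less than $H(c,v)$. If $h$ vanishes on all of them, then $h/\sigma\in\cT(\Lambda(c+v))$.
\end{lemma}
\begin{proof}
Use the coordinates on $\T$ given by a basis of $\Gamma$ containing $v'$. The first two claims are then immediate, the inequality being strict because $\Lambda(c)$ is open. Moreover, $\sigma$ is a Laurent polynomial in $e_{v'}$ whose zeros are simple and of modulus one. So $h/\sigma$ is a trigonometric polynomial. Newton polygons add under multiplication and $\Lambda(c)$ is convex. Hence each frequency $k$ of $h/\sigma$ satisfies $k\pm v\in\Lambda(c)$, and this implies $k\in\Lambda(c+v)$.
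\end{proof}

We now add nodes on the lines $s_2=0$ and $s_3=0$. At a node with $s_2=0$, the value of $f$ and its derivative along the line give two conditions on $g_2$, while the remaining derivative gives one condition on $g_1$. We arrange the nodes so that the three functions in \eqref{eq:defect} are used up at the same rate.

\begin{proposition}\label{prop:torus}
Let $\varepsilon>0$. For all sufficiently large even $R$, there is a rule with at most $(1+\varepsilon)\pi R^2/(3A)$ nodes which is exact and regular for $\cT_R$.
\end{proposition}
\begin{proof}
\textbf{Step 1: Directions.} For $r\in[\sqrt3,2]$ let
\[
u(r)=\Big(r-\tfrac{\sqrt3}{2},\ \sqrt{\sqrt3\,r-\tfrac34}\,\Big).
\]
Then $|u(r)|=r$ and $Mu(\sqrt3)=c_0$, and the polar angle of $u'(r)$ lies between $27^\circ$ and $30^\circ$. Fix $J\in\mathbb N$, and put $\delta=(2-\sqrt3)/J$ and $r_j=\sqrt3+j\delta$. Below, $O$-constants are absolute, and $o$-terms refer to $M\to\infty$ with $J$ fixed.

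For $0\le j<J$, let $v_j\in\Gamma$ be a lattice point nearest to $\frac M2(u(r_{j+1})-u(r_j))$, and define
\[
c_{j+1}=c_j+2v_j,\qquad b_{j+1}=b_j+v_j+\bar v_j.
\]
Then $c_j=Mu(r_j)+o(M)$ and $b_j=M(r_j,0)+o(M)$. For large $M$, the polar angles of all $v_j$ lie in $[15^\circ,45^\circ]$. Consequently, $\Lambda(c_j)\subset\Lambda(c_0)$ by \eqref{eq:incl}, and \eqref{eq:width} applies to $(c_0,v_j)$, $(c_j,v_j)$ and $(b_j,v_j)$ for $j<J$.

Let $v_j$ be $m_j$ times a primitive vector, so that $m_j=O(M)$. Put
\[
n_j=\lceil H(c_j,v_j)\rceil,\qquad n_j'=\lceil H(b_j,v_j)\rceil .
\]
Both $\langle u(r),u'(r)\rangle/r$ and the first coordinate of $u'(r)$ are equal to $1$. Hence \eqref{eq:width} gives
\begin{equation}\label{eq:counts}
\begin{aligned}
4m_jn_j&=\frac{2M^2}{A}\sqrt{4-r_j^2}\;\delta+O(\delta^2M^2)+o(M^2),\\
4m_jn_j'&=\frac{2M^2}{A}\sqrt{4-r_j^2}\;\delta+o(M^2).
\end{aligned}
\end{equation}

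\smallskip\noindent\textbf{Step 2: Nodes.} Let
\[
\sigma_j(x)=\sin(\langle v_j,x\rangle-\beta_j),\qquad \tilde\sigma_j(x)=\sin(\langle\bar v_j,x\rangle-\tilde\beta_j).
\]
We choose the $2J$ phases one after another. Each new zero set is required to avoid $X_0$ and all points where an earlier zero set meets $\{s_2s_3=0\}$. This excludes only finitely many phases modulo $\pi$. Indeed, every circle in $\{s_2=0\}$ or $\{s_3=0\}$ meets $X_0$, so a zero set avoiding $X_0$ intersects it in finitely many points.

On each circle of $\{\sigma_j=0\}$, the function $s_2$ is a sine wave of integer frequency $H(c_0,v_j)$. This frequency is at least $n_j$, since $\Lambda(c_j)\subset\Lambda(c_0)$. We select $2n_j$ consecutive zeros of $s_2$ on each of these circles and call the resulting set $Y_j$. In the same way, $\tilde Y_j$ is formed from $\tilde\sigma_j$ and $s_3$. Both sets have $4m_jn_j$ points. None of these points lies in $X_0$, and each lies on only one of the $2J$ zero sets.

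\smallskip\noindent\textbf{Step 3: Weights.} Let $W^j$ be the space of all $f\in\cT_{2M}[X_0]$ which vanish together with their gradient on $Y_i\cup\tilde Y_i$ for all $i<j$. We show by induction that, for $f\in W^j$, the functions in \eqref{eq:defect} satisfy
\begin{equation}\label{eq:ind}
g_2=(\sigma_0\cdots\sigma_{j-1})^2h,\qquad g_3=(\tilde\sigma_0\cdots\tilde\sigma_{j-1})^2\tilde h,
\end{equation}
with $h\in\cT(\Lambda(c_j))$ and $\tilde h\in\cT(\Lambda(\bar c_j))$. At the same time, we find a rule with node set $Y_j\cup\tilde Y_j$ which annihilates $W^j$. By symmetry, it is enough to discuss $g_2$ and $Y_j$.

Assume \eqref{eq:ind} for some $j<J$. On $\{s_2=0\}$ we have $s_3=-\cos(M\langle a_2,x\rangle)\,s_1$, and therefore
\begin{equation}\label{eq:online}
f=-\cos(M\langle a_2,x\rangle)\,(s_1\sigma_0\cdots\sigma_{j-1})^2\,h .
\end{equation}
Let $\tau_1<\dots<\tau_{2n_j}$ be the parameters of the points of $Y_j$ on one circle. At these points the cosine alternates between $1$ and $-1$, and the square is positive. On the circle, $h$ has degree at most $n_j-1$. Hence its trigonometric divided difference vanishes:
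\[
\sum_{i=1}^{2n_j}(-1)^i\,h(\tau_i)\prod_{l\ne i}\Big|\sin\frac{\tau_i-\tau_l}{2}\Big|^{-1}=0.
\]
By \eqref{eq:online}, this is a relation among the values of $f$ whose coefficients all have the same sign and do not depend on $f$. Taking this sign positive and summing over the circles, we obtain the required weights on $Y_j$.

Now let $f\in W^{j+1}$, and let $\partial$ be the derivative along the lines $s_2=0$. By \eqref{eq:online}, both $h$ and $\partial h$ vanish on $Y_j$. They have degree at most $n_j-1$ on each circle of $\{\sigma_j=0\}$, so they vanish on all these circles. Since $\partial$ is transversal to the circles, Lemma~\ref{lem:divide} can be applied twice. It gives $h/\sigma_j^2\in\cT(\Lambda(c_{j+1}))$ and completes the induction.

\smallskip\noindent\textbf{Step 4: The remaining space.} We claim that
\begin{equation}\label{eq:rest}
\dim W^J=O(\delta M^2)+o(M^2).
\end{equation}
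The vectors $c_J$ and $b_J$ have length $2M+o(M)$, so their lenses contain $o(M^2)$ lattice points. By \eqref{eq:ind}, the conditions $g_2=g_3=0$ thus define a subspace of codimension $o(M^2)$ in $W^J$. On this subspace $f=s_2s_3g_1$. At a point of $Y_j\cup\tilde Y_j$, the product $s_2s_3$ vanishes and its gradient does not. Hence $g_1$ vanishes at all these points.

Let $U_j$ be the space of functions in $\cT(\Lambda(b_j))$ which vanish on $Y_i\cup\tilde Y_i$ for all $i\ge j$. We have just seen that $g_1\in U_0$. On each of the $4m_j$ circles which make up the zero sets of $\sigma_j$ and $\tilde\sigma_j$, a function in $U_j$ has degree at most $n_j'-1$ and $2n_j$ prescribed zeros. The restrictions to such a circle therefore form a space of dimension at most $2|n_j'-n_j|$. If all restrictions vanish, we divide first by $\sigma_j$ and then by $\tilde\sigma_j$, which is possible because the two zero sets meet in finitely many points. By Lemma~\ref{lem:divide} and the choice of the phases, the quotient lies in $U_{j+1}$. Thus
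\[
\dim U_j\le8m_j|n_j'-n_j|+\dim U_{j+1}.
\]
Together with \eqref{eq:counts} and $\dim U_J=o(M^2)$, this proves \eqref{eq:rest}.

\smallskip\noindent\textbf{Step 5: Conclusion.} Functions in $W^J$ vanish on $X_0$ and hence have integral zero. So no nonzero element of $W^J$ is nonnegative. If $W^J\ne\{0\}$, it follows that the origin of $(W^J)^*$ is interior to the convex hull of the point evaluations. Steinitz's theorem then gives a rule with at most $2\dim W^J$ nodes which annihilates $W^J$ and whose point evaluations span $(W^J)^*$.

We apply Lemma~\ref{lem:layers} to the equal-weight rule on $X_0$, the $J$ rules from Step~3 and this last rule. The result is exact and regular for $\cT_{2M}$. By \eqref{eq:counts} and \eqref{eq:rest}, its number of nodes is at most
\[
4M^2+\frac{4M^2}{A}\int_{\sqrt3}^2\sqrt{4-r^2}\,\mathrm dr+O(\delta M^2)+o(M^2).
\]
The integral equals $\pi/3-A$, so the first two terms add up to $\pi R^2/(3A)$. It remains to choose first $J$ and then $M$ large.
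\end{proof}

\section{Transfer to the sphere}\label{sec:transfer}
In this section we fix $R\ge2$ and a rule $\sum_{i=1}^Nw_i\delta_{x_i}$ on $\T$ which is exact and regular for $\cT_R$. All constants may depend on this rule, so no quantitative form of its regularity is needed. For $L\in\mathbb N$, let $\mu_L$ be the rule which gives the weight $w_iL^{-2}$ to each of the $L^2$ solutions $y\in\T$ of $Ly=x_i$.

\begin{lemma}\label{lem:period}
The rule $\mu_L$ is exact on $\cT_{LR}$. Moreover, with $C$ independent of $L$,
\[
\|g\|_\infty\le CL^2\max_{y\in\supp\mu_L}\big(|g(y)|+|\nabla g(y)|\big),\qquad g\in\cT_{L(R-1)}.
\]
\end{lemma}
\begin{proof}
The rule annihilates $e_k$ for $k\notin L\Gamma$, and it maps $e_{Lk}$ to $\sum_iw_ie_k(x_i)$. This proves exactness. Now choose representatives $\theta$ of $\Gamma/L\Gamma$ with $|\theta|\le L$, and write $g(x)=\sum_\theta e_\theta(x)g_\theta(Lx)$. The real and imaginary parts of $g_\theta$ lie in $\cT_R$, and
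\[
e_\theta(x)g_\theta(Lx)=L^{-2}\sum_{Lu=0}e_{-\theta}(u)\,g(x+u).
\]
Let $\eta$ be the maximum in the statement. The support of $\mu_L$ is invariant under the translations in this sum, so $|g_\theta(x_i)|\le\eta$ and $L|\nabla g_\theta(x_i)|\le(1+L)\eta$. By regularity and the equivalence of norms on $\cT_R$, we get $\|g_\theta\|_\infty\le C\eta$. Summing over $\theta$ gives the estimate.
\end{proof}

\begin{proposition}\label{prop:sphere}
It holds that
\[
\limsup_{t\to\infty}\frac{N_t(\Sp^2)}{t^2}\le\frac{NA}{\pi(R-1)^2}.
\]
In particular, by Proposition~\ref{prop:torus}, we have $N_t(\Sp^2)\le(1/3+o(1))t^2$.
\end{proposition}
\begin{proof}
\textbf{Step 1: Charts.} Let $\varepsilon>0$, and let $Q$ be an open fundamental parallelogram of $\T$, regarded also as a subset of $\T$. Its area is $|Q|=4\pi^2/A$. There are $\lambda>0$ and smooth embeddings $\phi_1,\dots,\phi_p\colon Q\to\Sp^2$ whose images cover $\Sp^2$ and which satisfy
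\begin{equation}\label{eq:charts}
\|\mathrm d\phi_\alpha\|\le\lambda,\qquad p\lambda^2|Q|\le4\pi(1+\varepsilon).
\end{equation}
To see this, divide the sphere into small geodesic triangles, and pull back each of them by the exponential map at one of its points. This map does not increase lengths and almost preserves area. For small $\lambda$, the preimage can be covered by translates of $\lambda Q$ whose total area is arbitrarily close to its own.

We fix these charts and put $L=\lceil(1+\varepsilon)\lambda t/(R-1)\rceil$. Let $P$ be the Fourier projection onto $\cT_{L(R-1)}$. We write $V$ for the real space $\Pi_t(\Sp^2)$ with the supremum norm, and we assume that $t$ is large.

\smallskip\noindent\textbf{Step 2: Frequency localization.} Let $\psi\in C_c^\infty(Q)$ and $m\in\mathbb N$. We claim that
\begin{equation}\label{eq:loc}
\|g-Pg\|_{C^1(\T)}\le C_{m,\psi}\,t^{-m}\|f\|_\infty\qquad\text{for }g=\psi\cdot(f\circ\phi_\alpha),\quad f\in V.
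\end{equation}
Work in the coordinates given by $\phi_\alpha$. Let $\Delta$ be the Laplace--Beltrami operator, $\omega$ the normalized surface measure, and $|k|_x$ the length of the covector $k$ in the spherical metric. If $|k|\ge L(R-1)$, then $|k|_x\ge|k|/\lambda\ge(1+\varepsilon)t$. Hence
\[
\rho(x)=|k|_x^2-n(n+1)\ge c|k|^2\qquad\text{for }0\le n\le t.
\]
For $a\in C_c^\infty(Q)$, the product rule gives
\[
\big(-\Delta-n(n+1)\big)\big(e_{-k}\,a/\rho\big)=e_{-k}\,(a-a^*),
\]
where $\supp a^*\subset\supp a$ and $\|a^*\|_{C^l}\le C_l|k|^{-1}\|a\|_{C^{l+2}}$, with constants depending only on $l$ and on a compact set containing $\supp a$. If $Y$ is a spherical harmonic of degree $n$, the symmetry of $\Delta$ implies
\[
\int e_{-k}\,a\,Y\,\mathrm d\omega=\int e_{-k}\,a^*\,Y\,\mathrm d\omega .
\]
By iteration, this integral is at most $C_{l,a}|k|^{-l}\|Y\|_2$ for every $l$. Summing over the $t+1$ harmonic components of $f$, we obtain $|\hat g(k)|\le C_{l,\psi}\,t|k|^{-l}\|f\|_\infty$ for $|k|\ge L(R-1)$. This proves \eqref{eq:loc}.

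\smallskip\noindent\textbf{Step 3: An almost exact rule.} Let $\chi_\alpha\ge0$ be a smooth partition of unity with $\supp\chi_\alpha\subset\phi_\alpha(Q)$. Let $J_\alpha$ be the density of $\omega$ in the chart $\phi_\alpha$ with respect to the probability measure on $\T$. After discarding nodes of weight zero,
\[
\mu(f)=\sum_{\alpha=1}^p\int_Q J_\alpha\cdot\big((\chi_\alpha f)\circ\phi_\alpha\big)\,\mathrm d\mu_L
\]
is a rule on $\Sp^2$. By \eqref{eq:charts}, its number of nodes is at most
\begin{equation}\label{eq:number}
pNL^2\le\big((1+\varepsilon)^3+o(1)\big)\frac{NA}{\pi(R-1)^2}\,t^2.
\end{equation}
By \eqref{eq:loc} and the exactness of $\mu_L$, the error $e=\omega-\mu\in V^*$ satisfies $\|e\|\le t^{-14}$.

Choose $\psi_\alpha\in C_c^\infty(Q)$ with support in $\{\chi_\alpha\circ\phi_\alpha>0\}$ and with $\psi_\alpha=1$ on $\{\chi_\alpha\circ\phi_\alpha\ge1/p\}$. Let $\eta_i$, $i\in I$, be the nodes $\phi_\alpha(y)$ with $y\in\supp\mu_L\cap\supp\psi_\alpha$, indexed by the pairs $(\alpha,y)$. Their weights $\omega_i$ are at least $ct^{-2}$. We apply Lemma~\ref{lem:period} to $P(\psi_\alpha\cdot(f\circ\phi_\alpha))$ and use \eqref{eq:loc} with $m=3$. The sets $\phi_\alpha(\{\psi_\alpha=1\})$ cover the sphere, so after absorbing the error term we get
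\begin{equation}\label{eq:norming}
\|f\|_\infty\le Ct^2\max_{i\in I}\big(|f(\eta_i)|+|\nabla f(\eta_i)|\big),\qquad f\in V.
\end{equation}

\smallskip\noindent\textbf{Step 4: Correction.} Consider vectors $z=(\gamma_i,u_i)_{i\in I}$, where $\gamma_i\in\mathbb R$ and $u_i$ is tangent to $\Sp^2$ at $\eta_i$, with the norm $\|z\|=\sum_i(|\gamma_i|+|u_i|)$. Define $Sz\in V^*$ by
\[
(Sz)(f)=\sum_{i\in I}\big(\gamma_if(\eta_i)+\langle u_i,\nabla f(\eta_i)\rangle\big).
\]
By \eqref{eq:norming} and duality, every unit vector of $V^*$ has a preimage of norm at most $Ct^2$. Choosing such preimages for an Auerbach basis of $V^*$, we obtain a linear right inverse $B$ of $S$ with $\|B\|\le Ct^4$.

For $\|z\|\le t^{-9}$, replace $\omega_i$ by $\omega_i+\gamma_i\ge\omega_i/2$ and $\eta_i$ by $\exp_{\eta_i}(u_i/(\omega_i+\gamma_i))$. This changes the functional $\mu$ into $\mu+Sz+E(z)$, where $E$ is continuous. Taylor's formula and Bernstein's inequality on great circles give
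\[
\|E(z)\|\le\sum_{i\in I}\frac{t^2|u_i|^2}{2(\omega_i+\gamma_i)}\le Ct^4\|z\|^2\le Ct^{-14}.
\]
Thus $z\mapsto B(e-E(z))$ maps the ball $\|z\|\le t^{-9}$ into itself. By Brouwer's theorem it has a fixed point, and there $\mu+Sz+E(z)=\omega$ on $V$. The corrected rule is exact, has positive weights and still obeys the bound \eqref{eq:number}. Letting $\varepsilon\to0$ completes the proof.
\end{proof}

\section{Rules and frames below the parameter count}\label{sec:main}
We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $c_*=1/2-\sqrt6/9=0.2278\ldots$ Then
\[
\limsup_{t\to\infty}\frac{N_t(SO(3))}{\dim\Pi_t(SO(3))}\le c_*\qquad\text{and}\qquad\limsup_{t\to\infty}\frac{N_t(\Sp^3)}{\dim\Pi_t(\Sp^3)}\le c_*.
\]
In particular, both spaces carry exact positive rules of efficiency greater than $1.097$ in every sufficiently large degree.
\end{theorem}
\begin{proof}
Insert the bound from Proposition~\ref{prop:sphere} into \eqref{eq:hopf}. The right side is then a Riemann sum, and we obtain
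\[
\limsup_{t\to\infty}\frac{N_t(SO(3))}{t^3}\le\int_0^1\min\Big(\frac13,1-\xi^2\Big)\mathrm d\xi=\int_0^{1/3}\sqrt{1-y}\,\mathrm dy=\frac43\,c_*.
\]
Since $D_t=(4/3+o(1))t^3$, this is the first claim. The second follows from \eqref{eq:cover}, because $\Pi_{2t}(\Sp^3)$ and $\Pi_{2t+1}(\Sp^3)$ both have dimension $(2+o(1))D_t$.
\end{proof}

The gain is already visible at moderate degrees. The computed rule of degree $131$ on $\Sp^2$ in \cite{LL} has $5810$ nodes. With this value, \eqref{eq:hopf} gives $701\,780$ nodes on $SO(3)$, whereas $D_{131}/4=766\,645$.

The first bound in Theorem~\ref{thm:main} also holds for the measure $w(g)\,\mathrm dg$ whenever $w$ is a fixed positive polynomial: take a rule of degree $t+\deg w$ and multiply its weights by the values of $w$. For most weight functions, however, the parameter count cannot be beaten.

\begin{proposition}
For a residual set of strictly positive functions $w\in C^\infty(SO(3))$ and for all $t$, every rule which is exact on $\Pi_t(SO(3))$ with respect to $w(g)\,\mathrm dg$ has at least $D_t/4$ nodes.
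\end{proposition}
\begin{proof}
Let $4N<D_t$, and let $Z$ be the set of functionals on the real space $\Pi_t(SO(3))$ given by $N$ nodes with nonnegative weights. This set is closed, since the value at the constant function $1$ bounds the weights. It has measure zero, since it lies in a smooth image of a manifold of dimension $4N$. The map from $w$ to its moments is linear, continuous and onto, and hence open. So the preimage of $Z$ is closed and nowhere dense. We take the union over all $t$ and $N$.
\end{proof}

\subsection{Directional wavelet frames}
Following \cite{Sch}, let $\kappa$ be a real function supported in $[1/2,2]$ with $\sum_{j\ge1}\kappa^2(n/2^{j-1})=1$ for all $n\in\mathbb N$. Consider the wavelets
\[
\Psi^j=\sum_{n=1}^{2^j}\sqrt{2n+1}\;\kappa\Big(\frac{n}{2^{j-1}}\Big)\sum_{|k|\le n}\zeta_k^{j,n}\,Y_k^n,\qquad\sum_{|k|\le n}|\zeta_k^{j,n}|^2=1.
\]
We assume that $\zeta_k^{j,n}=0$ for $|k|>K_j$, where the integers $0\le K_j\le2^j$ are arbitrary. The choice $K_j=2^j$ puts no restriction on the directionality.

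\begin{corollary}
Let $t_j=2^{j+1}$. There are rotations $g_{j,i}$ and weights $w_{j,i}>0$, $i=1,\dots,M_j$, such that the constant $1$ and the functions $\sqrt{w_{j,i}}\,T(g_{j,i})\Psi^j$ form a Parseval frame for $L^2(\Sp^2)$, and
\[
M_j\le(1+o(1))\min\Big(\frac{(2K_j+1)\,t_j^2}{3},\ \frac43\,c_*\,t_j^3\Big),\qquad j\to\infty .
\]
\end{corollary}
\begin{proof}
For $f\in L^2(\Sp^2)$, the function $g\mapsto|\langle f,T(g)\Psi^j\rangle|^2$ lies in the subspace $\bigoplus_{|k|\le2K_j}V_k$ of $\Pi_{t_j}(SO(3))$. An exact rule for this subspace satisfying the first bound is given by Theorem~\ref{thm:lift} and Proposition~\ref{prop:sphere}, and one satisfying the second bound by Theorem~\ref{thm:main}. We take the smaller of the two. By Schur orthogonality,
\[
\sum_{i=1}^{M_j}w_{j,i}\,|\langle f,T(g_{j,i})\Psi^j\rangle|^2=\sum_{n\geq1}\kappa^2\Big(\frac{n}{2^{j-1}}\Big)\sum_{|k|\le n}|\langle f,Y_k^n\rangle|^2 .
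\]
Summing over $j$ and adding $|\langle f,1\rangle|^2$ gives $\|f\|_2^2$.
\end{proof}

For unrestricted directionality this amounts to about $0.304\,t_j^3$ samples at scale $j$, compared with $0.5\,t_j^3$ for the Gauss product rule.

\subsection{Sums of even powers}
Positive rules on spheres correspond to representations of $|x|^{2t}$ as sums of powers of linear forms, see \cite{Rez}. The forms of degree $2t$ in four variables make up a space of dimension $D_t$, so a generic one needs at least $D_t/4$ summands, even over $\mathbb C$.

\begin{corollary}
There are vectors $y_1,\dots,y_N\in\mathbb R^4$ with $N\le(c_*+o(1))\binom{2t+3}{3}$ such that
\[
(x_1^2+x_2^2+x_3^2+x_4^2)^t=\sum_{i=1}^N\langle x,y_i\rangle^{2t}.
\]
Hence this form has subgeneric Waring rank for all large $t$, and $\ell_2^4$ embeds isometrically into $\ell_{2t}^N$.
\end{corollary}
\begin{proof}
The function $y\mapsto\langle x,y\rangle^{2t}$ on $\Sp^3$ is even, so it defines an element of $\Pi_t(SO(3))$. Its integral is a positive constant times $|x|^{2t}$. We apply a rule from Theorem~\ref{thm:main} and absorb the weights into the vectors.
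\end{proof}

The true asymptotics of $N_t(SO(3))$ remain open. The classical lower bound is $D_{\lfloor t/2\rfloor}=(1/8+o(1))D_t$, and Theorem~\ref{thm:main} rules out the value $D_t/4$ predicted by counting parameters.

\end{document}
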